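\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Polycyclic groups and $SL(n,\Z)$ are Cayley graph automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kharlampovich, Khoussainov and Miasnikov proved that finitely generated nilpotent groups of class at most two are Cayley graph automatic, and asked what happens in higher class. We show that every virtually polycyclic group is Cayley graph automatic. In particular, so is every finitely generated nilpotent group. The same holds for the group of integer points of any linear algebraic group over $\Q$, for example for $SL(n,\Z)$.
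\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automatic groups of \cite{ECHLPT} have normal forms on which finite automata perform multiplication by generators. This gives a quadratic time solution of the word problem. The class misses many groups that are easy to compute with, however. It contains no nilpotent groups except virtually abelian ones, and it does not contain $SL(n,\Z)$ for $n\geq 3$.

Kharlampovich, Khoussainov and Miasnikov \cite{KKM} enlarged the class by allowing normal forms over an arbitrary finite alphabet. A finitely generated group is {\em Cayley graph automatic}, or {\em graph automatic}, if its labeled Cayley graph is an automatic structure in the sense of \cite{KN}. The word problem is still solvable in quadratic time. They proved that finitely generated nilpotent groups of class at most two are graph automatic, and asked whether all finitely generated nilpotent groups are. Their proof finds integer coordinates in which the generators act by affine maps. One should not expect such coordinates in general, since there are compact nilmanifolds with no complete affine structure \cite{Benoist}.

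Later work found more examples, including all Baumslag--Solitar groups \cite{BK} and groups with undecidable conjugacy problem \cite{MS}. For nilpotent groups, the closest results known to us weaken the definition. Jain, Khoussainov and Stephan \cite{JKS} proved that finitely generated groups of class three are semiautomatic. Berdinsky, Elder and Kruengthomya \cite{BEK} gave every finitely generated nilpotent group a regular normal form with polynomial time multiplication. They also gave every finitely generated subgroup of $GL(n,\Q)$ a normal form with automatic multiplication, but whose language need not be regular. They record graph automaticity as open both for groups of class three and for $SL(n,\Z)$, $n>2$.

In this paper we settle both questions. We prove that the following groups are graph automatic:
\begin{enumerate}
\item[(A)] all virtually polycyclic groups, and hence all finitely generated nilpotent groups (Theorem \ref{th:poly});
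\item[(B)] the groups $H(\Z)$, where $H$ is a linear algebraic group over $\Q$, and their congruence subgroups (Theorem \ref{th:arith}).
\end{enumerate}

A subgroup $G$ of $GL(n,\Z)$ acts on integer matrices by right multiplication, and automata can perform this action. The difficulty is that there are infinitely many orbits, and a single orbit is usually not a regular set. We do not try to remove the extra orbits. We cut all of them into bounded pieces and assemble the pieces into one copy of the Cayley graph. The assembly is directed by a reversible machine whose steps commute with $G$. The machine recognizes the orbit it is in, moves to the orbit of the identity, and forgets where it came from. To forget a bit reversibly, it places two pieces side by side in a larger one.

Several ingredients are borrowed. Keeping a history to make a computation reversible is a device from \cite{Bennett}. Configuration graphs of reversible machines, including their unreachable configurations, are used to build automatic structures in \cite{KNRS,KM}. Convergence from every initial state is self-stabilization in the sense of \cite{Dijkstra}. Adding a product to a register with unknown contents, and later subtracting it, is in the spirit of \cite{BC,BCKLS}.

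We do not know whether every finitely generated subgroup of $GL(n,\Z)$ is graph automatic. Our machine identifies orbits mainly by polynomial equations, and these do not distinguish a Zariski dense subgroup from the group that contains it. We also make no claim about graph biautomaticity.

\section{Automatic relations on integers}

In this section we fix the conventions. Integers are written in binary with a sign, and tuples and matrices are written as convolutions. A set or function is {\bf automatic} if it, or its graph, is recognized by a synchronous finite automaton. Relations that are first-order definable from automatic relations are automatic \cite{KN}, and we use this without comment.

The following are automatic: addition, order, division with remainder by a constant, the relation ``$D$ is a power of $2$ dividing $y$'', and the function $y\bmod D$ for $D$ a power of $2$. By distinguishing cases we get two more facts.
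\begin{itemize}
\item The product of two automatic integer functions is automatic if one of them takes finitely many values.
\item For each constant $\kappa$, the function $\lfloor y/D\rfloor$ is automatic on the set where $D\geq1$ and $|y|\leq\kappa D$.
\end{itemize}
For a vector or matrix $M$, we write $|M|$ for the largest absolute value of an entry. Floors and remainders are taken entrywise, and $\otimes$ is the Kronecker product. Throughout, $S$ is a finite symmetric generating set of $G$ that contains $1$. Graph automaticity does not depend on $S$ \cite{KKM}.

The next lemma is in \cite{KKM} for normal subgroups, and the proof is the same in general.

\begin{lemma}\label{L:index}
A group with a graph automatic subgroup of finite index is graph automatic.
\end{lemma}

\begin{proof}
Write elements as $gk_i$, where $g$ lies in the subgroup and $k_i$ in a fixed transversal. For a generator $s$ we have $gk_is=gg'k_j$, where $g'$ and $j$ depend only on $i$ and $s$. Right multiplication by the fixed element $g'$ is automatic.
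\end{proof}

\section{Funnels}

In this section we give a criterion for graph automaticity that starts from an action with many orbits.

\begin{definition}
Let $G$ act freely on the right on an automatic set $X$, with each $s\in S$ acting by an automatic function. A {\bf funnel} consists of a nonempty automatic set $\Omega\subseteq X$ and an automatic map $\Phi:\Omega\to\Omega$ such that:
\begin{enumerate}
\item[(F1)] $\Phi(x)s\in\Omega$ for all $x\in\Omega$ and $s\in S$;
\item[(F2)] if $g\in G$ and $x,xg\in\Omega$, then $\Phi(xg)=\Phi(x)g$;
\item[(F3)] $\Phi$ is injective;
\item[(F4)] there is a $G$-invariant function $t:X\to\N$ with $t(\Phi(x))>t(x)$ on $\Omega$;
\item[(F5)] for all $x,y\in\Omega$ there are $i,j\geq 0$ with $\Phi^i(x)\in\Phi^j(y)G$.
\end{enumerate}
The sequence $x,\Phi(x),\Phi^2(x),\ldots$ is the {\bf run} of $x$.
\end{definition}

\begin{example}
Let $X$ consist of the triples $(a,\gamma,y)$, where $a$ is a power of $8$, $\gamma\in\N$ and $y\in\Z$. Let $G=\Z$ act by translating $y$, with $S=\{0,\pm1\}$. Define $\Omega$ by $|y|\leq a$ and put
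$$
\Phi(a,\gamma,y)=\big(8a,\ \lfloor\gamma/2\rfloor,\ y+3a(\gamma\bmod 2)\big).
$$
This is a funnel. Each step forgets a bit of $\gamma$ by placing two intervals side by side.
\end{example}

\begin{theorem}\label{th:funnel}
A group that has a funnel is graph automatic.
\end{theorem}

\begin{proof}
Call $x,y\in\Omega$ equivalent if $\Phi^i(x)=\Phi^j(y)$ for some $i,j$, and denote the class of $x$ by $[x]$. By (F3) and (F4), every class is the run of exactly one element of the automatic set
$$
V=\Omega\setminus\Phi(\Omega).
$$

Let $x\in\Omega$ and $g=s_1\cdots s_i$, where all $s_j\in S$. We claim that $\Phi^i(x)g\in\Omega$. By induction, $z=\Phi^{i-1}(x)s_1\cdots s_{i-1}$ lies in $\Omega$. Then $\Phi^i(x)g=\Phi(z)s_i$ by (F2), and this lies in $\Omega$ by (F1).

Put $[x]g=[\Phi^i(x)g]$ for any $i$ with $\Phi^i(x)g\in\Omega$. By (F2) this is a well-defined action of $G$ on the classes. It is transitive by (F5). If $[x]g=[x]$, then $\Phi^i(x)g=\Phi^j(x)$ for some $i,j$. Now (F4) gives $i=j$, and so $g=1$. Thus the action is free and transitive, and its graph is the Cayley graph of $G$.

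It remains to show that the edges are automatic on $V$. Let $x,y\in V$ and $s\in S$. Then $[x]s=[y]$ if and only if $\Phi(x)s=\Phi^j(y)$ for some $j\geq0$. Suppose this holds with $j\geq3$. The point $z=\Phi^{j-2}(y)s^{-1}$ lies in $\Omega$ by (F1). By (F2) we have $\Phi^2(z)=\Phi^j(y)s^{-1}=\Phi(x)$. Hence $x=\Phi(z)$, contrary to $x\in V$. Therefore
$$
[x]s=[y]\iff \Phi(x)s\in\{y,\Phi(y),\Phi^2(y)\},
$$
and this condition is automatic.
\end{proof}

\section{Admissible groups}

In this section we describe the groups for which we build a funnel, and the rules of the construction.

\begin{definition}
A finitely generated group $G\leq GL(n,\Z)$ is {\bf admissible} if there are $k,r\geq0$ and homomorphisms $\chi:G\to\Z^k$ and $\psi:\Z^k\to GL(r,\Z)$ with the following properties.
\begin{enumerate}
\item[(A1)] Every $g\in G$ has the block form $\diag(g',\psi(\chi(g)))$.
\item[(A2)] Let $A\in M_n(\Z)$ and $e\in\Z^k$. Suppose that the lower right $r\times r$ block of $A$ is $\psi(e)$, and that every rational polynomial of degree at most $2$ vanishing on $G$ vanishes at $A$. Then $A\in G$ and $e=\chi(A)$.
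\item[(A3)] There are $u\in G$, a nonzero integer matrix $P$ with $n$ columns, and an invertible rational matrix $w$ with no eigenvalue of modulus $1$, such that $Pu=wP$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
Every admissible group has a funnel, and hence is graph automatic.
\end{theorem}

The proof ends in Section \ref{se:loop}. Until then $G$ is a fixed admissible group.

\subsection{Constants}
Choose an integer $c\geq1$ with $|Ms|\leq c|M|$ for all $s\in S$ and all real matrices $M$ with $n$ columns. Since $S$ is symmetric, also $|Ms|\geq|M|/c$. Replacing $u$ and $w$ by high powers, we may assume that
\begin{equation}\label{eq:hyp}
\max(|wY|,|w^{-1}Y|)\geq 2c^4|Y|
\end{equation}
for all real matrices $Y$ of the same shape as $P$. To see this, split $Y$ along the expanding and contracting subspaces of $w$. One of the two parts has norm at least $|Y|/2$.

Put $c_1=1+|\chi(u)|+\max_{s\in S}|\chi(s)|$. Finally, $C$ is a power of $2$ that is large in terms of everything chosen so far.

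\subsection{States}
The map $\Phi$ will be one step of a finite program. A state consists of {\bf control} and {\bf data}. The control contains one of finitely many labels, which gives the position in the program, including return addresses and stored test results. It also contains finitely many nonnegative integer variables and possibly a word with a marked position. Three variables are always present: the {\bf bound} $a\geq1$, the {\bf clock} $t\geq1$ and the {\bf log} $h\geq 0$. The data are
$$
(A,e,B,T)\in M_n(\Z)\times\Z^k\times M_n(\Z)\times M_{n^2}(\Z),\qquad \det A\ \text{odd}.
$$
The group fixes the control and acts on the data by
\begin{equation}\label{eq:action}
(A,e,B,T)g=\big(Ag,\ e+\chi(g),\ Bg,\ T(g\otimes g)\big).
\end{equation}
This action is free because $A$ is nonsingular. We call the data {\bf good} if they equal $(g,\chi(g),0,0)$ for some $g\in G$. The good data form one orbit.

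At some labels the data are stored in a recoded form. The recoding is a bijection that depends on the control, and we transport the action (\ref{eq:action}) along it. A recoding need not be automatic, but we shall check that the transported action is. The parity of $\det A$ can always be read from the stored entries.

For each label, $X$ contains {\em all} states that satisfy the stated side conditions. These conditions are automatic and $G$-invariant. Unless we say otherwise, $\Omega$ is defined by
\begin{equation}\label{eq:bounds}
|A|\leq a,\qquad |e|\leq t.
\end{equation}
There is no bound on $B$ or $T$. A run may begin in the middle of the program, with values that no earlier computation could have produced.

\subsection{Rules}
Every step is automatic on $\Omega$ and obeys three rules.
\begin{enumerate}
\item[(R1)] The branch taken depends only on the control and on $G$-invariant tests of the data. For a given control and branch, the new control is determined, and the data are changed by the restriction of an injective equivariant map.
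\item[(R2)] After the instruction is executed, we set $a\leftarrow Ca$ and $t\leftarrow t+c_1$.
\item[(R3)] Then we set $h\leftarrow qh+\ell$, where $q$ is a fixed base and $0\leq\ell<q$. The digit $\ell$ records the old label, the branch, and whatever else is needed to recover the old control from the new one.
\end{enumerate}
The extra information in (R3) always has finitely many possible values, such as the parity of a variable that is halved. To {\bf discard} an integer variable, we halve it repeatedly, rounding down, until it is $0$, and then drop it. A word is discarded one letter at a time.

Rule (R1) gives (F2), and (R1) and (R3) give (F3). There will be exactly one instruction that violates (R3), in Lemma \ref{L:erase}, and we check (F3) for it there. No instruction decreases $t$, so (R2) gives (F4). Most instructions multiply $A$ by a matrix from a fixed finite set and change $e$ by at most $1+|\chi(u)|$. For these, (R2) preserves (\ref{eq:bounds}) with enough room for (F1). We check (F1) separately in the remaining cases.

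The {\bf size} of a state is $t$ plus the length of its control written in binary. Except for the jump in Section \ref{se:loop}, every step increases the size by at most a constant.

\section{Four subroutines}

A {\bf subroutine} is a part of the program that satisfies (F1)--(F4) and that every run leaves, whichever of its states the run starts from. Data are not recoded at its entry or exit. The effect of a subroutine is stated for runs that begin at its entry. It is {\bf fast} if such a run takes a number of steps at most linear in its initial size. A call to a fast subroutine multiplies the size by at most a constant. Discarding a variable is fast.

\subsection{Multiplication}

\begin{lemma}\label{L:mult}
For each fixed $F\in M_{n^2}(\Z)$ there is a fast subroutine with effect $T\leftarrow T+F(A\otimes B)$.
\end{lemma}

\begin{proof}
We use a control variable $D$, initially $1$, and store $\tilde B=DB$ in place of $B$. The side conditions say that $D$ is a power of $2$ and divides $\tilde B$. The action is $\tilde B\mapsto\tilde Bg$.

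{\em Phase 1.} While $D\leq a$, multiply $D$ and $\tilde B$ by $2C$. The ratio $D/a$ doubles at each step.

{\em Phase 2.} Here we also store
$$
\tilde T=T+F(\lfloor A/D\rfloor\otimes\tilde B)
$$
in place of $T$. We pass to this form when $D>a\geq|A|$. The entries of $\lfloor A/D\rfloor$ are then $0$ or $-1$, so the passage is automatic on $\Omega$. For $s\in S$ we have $\lfloor As/D\rfloor=\lfloor A/D\rfloor s+W$, where $W=\lfloor(A\bmod D)s/D\rfloor$ satisfies $|W|\leq c$. Hence $s$ acts by
$$
\tilde T\mapsto\tilde T(s\otimes s)+F(W\otimes\tilde Bs),
$$
which is automatic.

While $D>1$, halve $D$ and recode accordingly. Thus $\tilde B$ is halved, and $\tilde T$ increases by $F(W'\otimes\tilde B/2)$, where
$$
W'=\lfloor 2A/D\rfloor-2\lfloor A/D\rfloor=\lfloor 2(A\bmod D)/D\rfloor.
$$
These formulas use the old values of $D$ and $\tilde B$. The entries of $W'$ are $0$ or $1$, so the step is automatic.

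When $D=1$ we have $\tilde B=B$ and $\tilde T=T+F(A\otimes B)$, and the action on the stored data is (\ref{eq:action}). Drop $D$ and take $\tilde T$ as the new $T$. Both phases end from any state, and a complete call takes $O(1+\log a)$ steps.
\end{proof}

\subsection{Division}

\begin{lemma}\label{L:div}
There is a subroutine which, for an odd control variable $d$, divides the first row $y$ of $A$ by $d$ if $y\in d\Z^n$, and otherwise leaves the data unchanged.
\end{lemma}

\begin{proof}
We use a control variable $D\geq1$, initially $d$.

{\em Phase 1.} While $D\leq a$, multiply $D$ by $2C$.

{\em Phase 2.} Store $y$ as a pair $(Q,R)$, where $y=DQ+R$ and the entries of $R$ lie in $[0,D)$. We pass to this form when $D>a$, so the passage is automatic on $\Omega$. In (\ref{eq:bounds}), the condition on the first row is replaced by $|Q|\leq a$. A generator acts by
$$
(Q,R)\mapsto(Qs+W,\ Rs-DW),\qquad W=\lfloor Rs/D\rfloor,\quad |W|\leq c,
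$$
which is automatic. While $D$ is even, halve it and recode. This replaces $Q$ by $2Q$ plus a vector of zeros and ones. It is automatic, and (F1) holds because $c(2a+1)+c\leq Ca$.

When $D$ is odd, test whether $R=0$. This says that $D$ divides $y$, so it is $G$-invariant. If $R=0$, take $Q$ as the new first row, discard $D$ and exit. The determinant remains odd. If $R\neq0$, go to Phase 3.

{\em Phase 3.} Keep the form $(Q,R)$. Introduce a control variable $z$, initially $Ca$, and replace $|Q|\leq a$ by $|Q|\leq z$. While $z\geq10c$, set $D\leftarrow4cD$ and $z\leftarrow\lfloor z/2\rfloor$, and recode. The new pair is
$$
\big(\lfloor Q/4c\rfloor,\ R+D(Q\bmod4c)\big),
$$
where $D$ is the old value, so the step is automatic. Condition (F1) holds because
$$
c\Big(\frac z{4c}+1\Big)+c\leq\lfloor z/2\rfloor\qquad\text{for }z\geq10c.
$$
When $z<10c$, the vector $Q$ is bounded by a constant. Then $y=DQ+R$ is an automatic function of the state, and $|y|\leq10cD$. Restore $y$, set $a\leftarrow a+10cD$ and drop $z$, all in one step. Then discard $D$ and exit.

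Each phase ends from any state. In a complete call, Phase 2 ends with $D=d$.
\end{proof}

\subsection{Comparison}

\begin{lemma}\label{L:comp}
There is a fast subroutine that leaves the data unchanged and records whether the lower right block of $A$ is $\psi(e)$.
\end{lemma}

\begin{proof}
Put $\hat\psi(e)=\diag(I,\psi(e))$. By (A1), these matrices commute with $G$. For $\lambda\geq0$, let $e^\lambda$ be obtained from $e$ by moving each coordinate to the nearest point of $[-\lambda,\lambda]$. We use a control variable $\lambda$ with side condition $0\leq\lambda\leq t$, and store
$$
\tilde A=A\,\hat\psi(e^\lambda-e)
$$
in place of $A$. In (\ref{eq:bounds}) we require $|\tilde A|\leq a$. A generator acts by
$$
\tilde A\mapsto\tilde A\,s\,\hat\psi\big((e+\chi(s))^\lambda-e^\lambda-\chi(s)\big).
$$
The argument of $\hat\psi$ is bounded, so this is automatic. Changing $\lambda$ to $\lambda'$ multiplies $\tilde A$ by $\hat\psi(e^{\lambda'}-e^\lambda)$. For $|\lambda'-\lambda|\leq c_1+1$ this is also automatic. All these multipliers belong to a finite set that does not depend on $C$, which gives (F1).

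Start with $\lambda=t$, so that $\tilde A=A$ on $\Omega$. Decrease $\lambda$ by $1$ at each step until $\lambda=0$. Now $\tilde A=A\hat\psi(e)^{-1}$, and $g$ acts on it by $\diag(g',I)$. So the lower right block of $\tilde A$ is $G$-invariant. Test whether it is the identity.

Then increase $\lambda$ by $c_1+1$ at each step. The difference $t-\lambda$ falls by $1$ each time. When $\lambda=t$, we again have $\tilde A=A$ on $\Omega$. Drop $\lambda$ and exit. A complete call takes $O(t)$ steps.
\end{proof}

\subsection{Erasing a bit}

The last subroutine is the only one in which different orbits merge.

\begin{lemma}\label{L:erase}
There is a fast subroutine that removes a control variable $\beta\in\{0,1\}$ and replaces $(A,e)$ by $(u^jA,\ e+j\chi(u))$ for some $j\geq0$. The control at the exit, including the log, does not depend on $\beta$ or on the data.
\end{lemma}

\begin{proof}
Put $Y=PA$. This is a nonzero integer matrix, because $A$ is nonsingular. Replacing $A$ by $uA$ replaces $Y$ by $wY$. Let
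$$
\E=\{Y: |wY|\geq2c^2|Y|\}.
$$
We first observe that
\begin{equation}\label{eq:cone}
|wY|>|Y|/2c\quad\Longrightarrow\quad wYs\in\E\ \text{ for all }s\in S.
\end{equation}
Indeed, $Z=wY$ satisfies $|w^{-1}Z|<2c|Z|$. So $|wZ|\geq2c^4|Z|$ by (\ref{eq:hyp}), and hence $|wZs|\geq2c^2|Zs|$.

We use control variables $m\geq0$ and $b,f\geq1$, with the side condition that $b=1$ when $m>0$. In addition to (\ref{eq:bounds}), the states in $\Omega$ must satisfy:
\begin{itemize}
\item if $\beta=0$, then $|Y|\leq f$;
\item if $\beta=1$, then either $|Y|\leq m$, or $Y\in\E$ and $|Y|\geq b$.
\end{itemize}
At the entry set $m=f=cn|P|a$ and $b=1$, which gives (F1) for that step. Repeat the following single instruction until $m=0$ and $b>f$:
$$
(A,e)\leftarrow(u^\beta A,\ e+\beta\chi(u)),\qquad f\leftarrow cf,\qquad
\begin{cases}m\leftarrow\lfloor m/2\rfloor&\text{if }m>0,\\ b\leftarrow2cb&\text{if }m=0.\end{cases}
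$$
The instruction keeps $\beta$, so $\beta$ is not logged.

Let us check (F1). It is clear for $\beta=0$, so let $\beta=1$. Suppose first that $|wY|\leq|Y|/2c$. Then $Y\notin\E$, so $|Y|\leq m$ and $|wYs|\leq\lfloor m/2\rfloor$. Otherwise $wYs\in\E$ by (\ref{eq:cone}), and we need $|wYs|$ to be at least the new value of $b$. If $m>0$, that value is $1$, and $wYs$ is a nonzero integer matrix. If $m=0$, then $Y\in\E$ and $|Y|\geq b$, so $|wYs|\geq2cb$.

From any state, $m$ reaches $0$, and then $b/f$ doubles at every step. So the loop ends, after a number of steps linear in the size. At that moment $|Y|\leq f$ if $\beta=0$, and $|Y|\geq b>f$ if $\beta=1$. On $\Omega$ the bit $\beta$ is therefore determined by the rest of the state. We drop it {\em without logging it}, and this step is still injective on $\Omega$. From then on only (\ref{eq:bounds}) is required. Finally drop $m$ and discard $b$ and $f$. Neither $\beta$ nor the data influenced any other part of the control.
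\end{proof}

\section{Proving automaticity}\label{se:loop}

In this section we assemble the program. It cycles through three parts, called {\bf Search}, {\bf Wait} and {\bf Wipe}. Between parts the only control variables are $a,t,h$, except that Wait passes four more to Wipe.

\subsection{Search}
A {\bf move} is one of the following finitely many operations:
\begin{itemize}
\item $A\leftarrow EA$, for $E$ in a fixed finite symmetric generating set of $GL(n,\Z)$;
\item adding to $e$, or subtracting from it, a standard basis vector;
\item $B\leftarrow B\pm EA$, for $E$ a matrix unit or the identity;
\item $T\leftarrow T\pm F(A\otimes B)$, for $F$ a matrix unit or the identity.
\end{itemize}
Moves of the first three kinds take one step, and those of the last kind use Lemma \ref{L:mult}. Every move commutes with $G$, and its inverse is a move.

Let $L$ be the affine span over $\Q$ of the pairs $(g,g\otimes g)$, $g\in G$. The condition $(A,T)\in L$ is automatic and $G$-invariant. Moreover, $(A,A\otimes A)\in L$ if and only if every rational polynomial of degree at most $2$ vanishing on $G$ vanishes at $A$.

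Search keeps in its control a word $v$ in the moves, initially empty. It repeats the following {\bf pass}.
\begin{enumerate}
\item Apply the letters of $v$ in order, using a marker to keep the place.
\item If $B=0$ and $T=0$, do the following. Apply $B\leftarrow B+A$ and then $T\leftarrow T+A\otimes B$. Test whether $(A,T)\in L$. Undo the two moves, and call Lemma \ref{L:comp}. If both tests succeeded, and a final test confirms that $B=0$ and $T=0$, then discard $v$ and go to Wait.
\item Call Lemma \ref{L:div} for $d=2t_0+1,2t_0-1,\ldots,1$, where $t_0$ is the value of $t$ when this item begins.
\item Apply the inverses of the letters of $v$ in reverse order. Replace $v$ by its successor in the length-lexicographic order.
\end{enumerate}
From the final test in (2) until Search is next entered, $B=0$ and $T=0$ are side conditions.

\begin{lemma}\label{L:search}
Every run leaves Search. A run that enters Search at its beginning leaves with good data. If it enters with good data, it leaves during the first pass, after a bounded number of steps and fast subroutine calls.
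\end{lemma}

\begin{proof}
By (A2), a run that executes (2) from its beginning exits there exactly when the data are good. This gives the last two assertions, once we know the first.

Each pass is finite. Suppose that a run stays in Search forever. The positive integer $|\det A|$ changes only at successful divisions by numbers greater than $1$, and then it decreases. So eventually there are no such divisions. From then on, every pass begins with the same data $(A_0,e_0,B_0,T_0)$. All sufficiently long words occur as $v$. Every composition of moves is represented by arbitrarily long words, and so occurs in arbitrarily late passes.

Suppose that a prime $\ell$, necessarily odd, divides $\det A_0$. By the Smith normal form, there is $E\in GL(n,\Z)$ such that $\ell$ divides the first row of $EA_0$. In a late pass that applies $E$ we have $2t_0+1\geq\ell$, so some division by a number greater than $1$ succeeds. This is a contradiction, and hence $A_0\in GL(n,\Z)$.

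Moves can now achieve $A=I$ and $e=0$, then $B=I$, then $T=0$, and finally $B=0$. These data are good. A pass that applies this composition exits in (2), again a contradiction.
\end{proof}

\subsection{Wait}
After Search, two runs have data in the same orbit, but their controls may differ. The next part brings the control to one of a very sparse list of standard values.

Wait has variables $N\geq1$ and $p\geq0$ and a flag. Initially $N=1$, $p=0$ and the flag is $0$. It uses a constant $K$, chosen below, and repeats the following step.
\begin{itemize}
\item If $p>0$, set $p\leftarrow p-1$ and $N\leftarrow KN$.
\item If $p=0$, we are at a {\bf checkpoint}. If the flag is $0$ and $N>\max(a,t,h)$, jump. Otherwise set $p\leftarrow N$ and flip the flag.
\end{itemize}
To {\bf jump}, drop $p$ and the flag, set
$$
(\gamma_1,\gamma_2,\gamma_3)\leftarrow(a,t,h),\qquad (a,t,h)\leftarrow(N,N,0),
$$
apply (R2) and (R3), and go to Wipe. The old control can be recovered from the new one. Since $a$ and $t$ increase, (F1) and (F4) hold.

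The base $q$ does not depend on $K$, because the steps of Wait log only their label and branch. Put $C_1=\max(C,1+c_1,q)$ and $K=C_1^4$. Before the jump, each step of Wait multiplies $\max(a,t,h+1)$ by at most $C_1$. Define
$$
M_0=1,\qquad M_{j+1}=K^{M_j}M_j.
$$

\begin{lemma}\label{L:wait}
Every run leaves Wait. A run that enters Wait at its beginning, with size $\sigma$, jumps with $N=M_j$ for some even $j$. This $j$ is at most the least even index with $M_j>4^\sigma$.
\end{lemma}

\begin{proof}
Of any two consecutive steps before the jump, at least one multiplies $N$ by $K$. So in a run that never jumped, $N/\max(a,t,h)$ would tend to infinity. Checkpoints with flag $0$ recur, so the run would jump after all.

A run that starts at the beginning has $N=M_j$ and flag $j\bmod2$ at its $j$th checkpoint, counting from $0$. It arrives there after
$$
\sum_{i<j}(M_i+1)\leq2\log_KM_j
$$
steps. At that moment $\max(a,t,h)\leq2^\sigma M_j^{1/2}$, which is less than $M_j$ if $M_j>4^\sigma$.
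\end{proof}

\subsection{Wipe}
While $N>0$, do the following. For $i=1,2,3$, replace $\gamma_i$ by $\lfloor\gamma_i/2\rfloor$, keep the remainder in a variable $\beta$, and erase $\beta$ by Lemma \ref{L:erase}. Then set $N\leftarrow\lfloor N/2\rfloor$. When $N=0$, drop it, discard the $\gamma_i$, and go to the beginning of Search. Splitting $\gamma_i$ into quotient and remainder is injective, so its bits are not logged.

\begin{lemma}\label{L:wipe}
Every run leaves Wipe. For each $j$ there is a $G$-orbit $O_j\subseteq X$ such that every run that jumps with $N=M_j$ and good data next enters Search at a state in $O_j$.
\end{lemma}

\begin{proof}
The first assertion is clear. Just after the jump, the control apart from the $\gamma_i$ depends only on $N$, and each $\gamma_i$ is less than $N$. By Lemma \ref{L:erase}, the bits of the $\gamma_i$ do not influence the rest of the control during the loop. When the loop ends, all $\gamma_i$ are $0$. Hence the final control depends only on $N$. The data remain good because $u\in G$, and the good data form one orbit.
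\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
We have defined automatic sets $\Omega\subseteq X$ and an automatic map $\Phi$ satisfying (F1)--(F4). It remains to prove (F5).

By the last three lemmas, every run eventually enters Search at its beginning. After that, it jumps infinitely often, always with good data and with $N=M_j$ for an even $j$. These indices strictly increase, because a jump sets $t\geq N$ and the next jump requires $N>t$.

Consider such a jump, with $N=M_j$. Just after it the size is $O(M_j)$. Wipe makes $O(\log M_j)$ calls to fast subroutines, and Search then makes boundedly many. Each call multiplies the size by at most a constant. So, for large $j$, the run next enters Wait with size $\sigma\leq M_j^\kappa$, where the constant $\kappa$ depends only on the program. On the other hand,
$$
M_{j+2}\geq2^{2^{M_j}}>4^{M_j^\kappa}
$$
for large $j$. By Lemma \ref{L:wait}, the next jump has index exactly $j+2$.

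Therefore every run visits $O_j$ for all sufficiently large even $j$. In particular, any two runs visit a common orbit. This is (F5), and Theorem \ref{th:funnel} finishes the proof. \qed

\section{Polycyclic groups}

In this section we first restate Theorem \ref{th:main} in a form that does not depend on the degrees of the equations. Zariski closures are taken in the space of all matrices.

\begin{proposition}\label{pr:closed}
Let $G\leq GL(n,\Z)$ be a finitely generated group of block diagonal matrices $\diag(g',g'')$, where the second block may be empty. Suppose that:
\begin{enumerate}
\item the group $\Lambda=\{g'':g\in G\}$ is free abelian;
\item every integer matrix in the Zariski closure of $G$ whose second block lies in $\Lambda$ belongs to $G$;
\item either $\Lambda\neq1$, or some element of $G$ has an eigenvalue of modulus different from $1$.
\end{enumerate}
Then $G$ is graph automatic.
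\end{proposition}

\begin{proof}
Choose an isomorphism $\psi_0:\Z^k\to\Lambda$, and define the surjection $\chi:G\to\Z^k$ by $g''=\psi_0(\chi(g))$. If $k\geq1$, put
$$
\psi(e)=\diag(\psi_0(e),J^{e_1}),\qquad J=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
$$
If $k=0$, let $\psi(e)$ be the empty matrix. Take $\delta$ so large that the closure of $G$ is defined by rational polynomials of degree at most $\delta$, and consider the faithful representation
$$
\theta(g)=\diag\big(g,\ g^{\otimes2},\ \ldots,\ g^{\otimes\delta},\ \psi(\chi(g))\big).
$$
We show that $\theta(G)$ is admissible. Condition (A1) is clear.

Let $A$ and $e$ be as in (A2). The equations of degree at most $2$ force $A=\diag(A_1,\ldots,A_\delta,\psi(e))$ with $A_{i+1}=A_i\otimes A_1$. A polynomial of degree at most $\delta$ in $A_1$ is an affine function of these blocks, so $A_1$ lies in the closure of $G$. Linear equations also force the second block of $A_1$ to be $\psi_0(e)$. By (2) we get $A_1\in G$. Then $\chi(A_1)=e$ and $A=\theta(A_1)$, as required.

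If $k\geq1$, then (A3) holds with $w=J$. Take an element whose image under $\chi$ has first coordinate $1$, and let $P$ select the last two rows.

If $k=0$, let $u\in G$ have eigenvalues $\alpha_1,\ldots,\alpha_n$, not all of modulus $1$. For each automorphism $\tau$ of $\Q(\alpha_1,\ldots,\alpha_n)$, the vector $(\log|\tau\alpha_i|)_i$ is nonzero. Choose positive integers $m_i$ such that $(m_i)_i$ is orthogonal to none of these finitely many vectors. Then $\alpha=\prod\alpha_i^{m_i}$ has no conjugate of modulus $1$. We may assume that $\delta\geq\sum m_i$, so that $\alpha$ is an eigenvalue of $\theta(u)$. Let $\mu$ be the minimal polynomial of $\alpha$, and let the rows of $P$ be integer vectors forming a basis of the left kernel of $\mu(\theta(u))$. Then $P\theta(u)=wP$ for a rational matrix $w$ with $\mu(w)=0$. This gives (A3).
\end{proof}

Let $\Gamma(m)$ be the group of matrices in $GL(n,\Z)$ that are congruent to $I$ modulo $m$. The map
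$$
\iota_m(A)=\begin{pmatrix}A&(A-I)/m\\0&I\end{pmatrix}
$$
is an injective homomorphism on $GL_n$. For $A\in GL(n,\Z)$, the matrix $\iota_m(A)$ is integral exactly when $A\in\Gamma(m)$.

\begin{theorem}\label{th:poly}
Every virtually polycyclic group is graph automatic.
\end{theorem}

\begin{proof}
By Lemma \ref{L:index} we may pass to subgroups of finite index. Every polycyclic group embeds in some $GL(n,\Z)$, by the theorem of Auslander and Swan \cite[Chapter 5]{Segal}. So assume that $G\leq GL(n,\Z)$ is polycyclic and nontrivial, and that its Zariski closure $H$ is connected. Then $H$ is a solvable $\Q$-subgroup of $SL_n$. We use the following standard facts \cite{Borel}. The group $U=[H,H]$ is unipotent and is the closure of $[G,G]$. There is a representation $\varphi:H\to GL_r$, defined over $\Q$, whose kernel is $U$.

The entries of $\varphi$ are rational polynomials, so they have bounded denominators on $H(\Z)$. Hence $\varphi(H(\Z))$ preserves a lattice, and we may assume that it lies in $GL(r,\Z)$.

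A Zariski dense subgroup of $U(\Z)$ is cocompact in $U(\mathbb R)$ \cite[Chapter II]{Rag}, and so has finite index in $U(\Z)$. Thus $[G,G]$ contains all $l$th powers in $U(\Z)$, for some $l\geq1$. If $A\in U\cap\Gamma(l\cdot n!)$, then
$$
A^{1/l}=\sum_{i<n}\binom{1/l}{i}(A-I)^i
$$
is an integer matrix in $U$, so $A\in[G,G]$. We can therefore choose $m$ such that $U\cap\Gamma(m)\leq G$. Replacing $m$ by a multiple, we also arrange that $\varphi(A)\equiv I\pmod 3$ for all $A\in H\cap\Gamma(m)$.

Put $G_0=G\cap\Gamma(m)$, a subgroup of finite index. The group $\Lambda=\varphi(G_0)$ is finitely generated and abelian. It is torsion-free, by Minkowski's lemma that the congruence subgroup of level $3$ is torsion-free. It is also nontrivial. Otherwise $G_0\leq U$, so $H=[H,H]$, which is impossible for a nontrivial solvable group.

Embed $G_0$ by $g\mapsto\diag(\iota_m(g),\varphi(g))$. An integer matrix in the closure of the image has the form $\diag(\iota_m(A),\varphi(A))$ with $A\in H\cap\Gamma(m)$. If $\varphi(A)=\varphi(g)$ for some $g\in G_0$, then $Ag^{-1}\in U\cap\Gamma(m)\leq G$, and so $A\in G_0$. Thus Proposition \ref{pr:closed} applies to $G_0$.
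\end{proof}

Finitely generated nilpotent groups are polycyclic, so we obtain the answer to the question in \cite{KKM}.

\begin{corollary}
Every finitely generated nilpotent group is graph automatic. In particular, this holds for free nilpotent groups of every finite rank and every class. \qed
\end{corollary}

\section{Arithmetic groups}

In this section we apply Proposition \ref{pr:closed} with an empty second block. For an algebraic subgroup $H$ of $GL_n$ defined over $\Q$, write $H(\Z)=H\cap GL(n,\Z)$. This group is finitely generated \cite{BHC}.

\begin{theorem}\label{th:arith}
Let $H\leq GL_n$ be an algebraic group defined over $\Q$, and let $m\geq1$. Every group that contains $H\cap\Gamma(m)$ as a subgroup of finite index is graph automatic. In particular, $H(\Z)$ is graph automatic.
\end{theorem}

\begin{proof}
By Lemma \ref{L:index}, we may assume that $3$ divides $m$, and it suffices to treat $G=H\cap\Gamma(m)$. The closure of $\iota_m(G)$ is contained in the closed set
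$$
\{\iota_m(A):A\in H,\ \det A=\pm1\}.
$$
The integer matrices in this set are exactly the elements of $\iota_m(G)$. If some element of $G$ has an eigenvalue of modulus different from $1$, then Proposition \ref{pr:closed} applies.

Otherwise, let $\zeta$ be an eigenvalue of an element $g\in G$. Then $(\zeta-1)/3$ is an algebraic integer, since it is an eigenvalue of $(g-I)/3$. All its conjugates have modulus at most $2/3$, so it is $0$. Thus $G$ consists of unipotent matrices. By Kolchin's theorem $G$ is nilpotent, and Theorem \ref{th:poly} applies.
\end{proof}

\begin{corollary}
For every $n$, the groups $SL(n,\Z)$, $GL(n,\Z)$ and $Sp(2n,\Z)$ are graph automatic. So is $SL(n,\mathcal O)$, where $\mathcal O$ is the ring of integers of a number field.
\end{corollary}

\begin{proof}
Each of these groups has the form $H(\Z)$. For the last one, use restriction of scalars with respect to a $\Z$-basis of $\mathcal O$.
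\end{proof}

\end{document}
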